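# Completeness without fixpoints for timed concurrent constraint programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Boer, Gabbrielli and Meo proved their proof system for the language tccp relatively complete, assuming that the behaviour of every process is definable. To meet this assumption they add a fixpoint operator to their temporal logic. We remove both the assumption and the operator. The original logic suffices for Herbrand, linear, finite-domain and full first-order constraints, and for every logical constraint system with a list constructor, provided equality is nontrivial. After adding one unary predicate, we obtain an exact criterion for all finitary constraint systems: the proof system is complete if and only if the constraint system has unbounded height. We also determine exactly when the temporal logic is axiomatizable or decidable, which was left open.

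## 1. Introduction

### Previous results

De Boer, Gabbrielli and Meo [1] gave a compositional proof system TL for the timed concurrent constraint language tccp [2]. Specifications are written in a linear temporal logic $L$ with quantifiers over constraints and over increasing sequences of constraints.

Their main theorem is that TL is sound and complete in the sense of Cook [3], *assuming* that the behaviour of each process is defined by a formula. They state that for recursive processes $L$ has to be extended by a least fixpoint operator on sets of behaviours. The oracle in the consequence rule must then reason about these fixpoints. They leave the axiomatization and decidability of $L$ as future work.

To my knowledge, this is still the strongest completeness theorem for tccp. Later work gives model checking with a time bound [4]. It also gives a sound but incomplete method based on a decision procedure for a logic without quantifiers over constraints or predicates [5]. The completeness and decidability results of [6, 7] concern the different language ntcc.

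### New results

Throughout, $K$ is the set of finite constraints of a cylindric constraint system. We assume that $|K|\ge2$ and that $K$ is *finitary*: each of its elements depends on finitely many variables.

We say that $K$ has *bounded height* if the lengths of its strictly increasing sequences are bounded. It is *degenerate* if every equality constraint $d_{xy}$ equals $\mathit{true}$. Every nondegenerate system has unbounded height (Lemma 1).

Let $L^d$ be $L$ with one more atomic formula $\mathrm{Diag}(p)$, meaning that $p$ is one of the constraints $d_{xy}$.

**Theorem A.** *The following are equivalent.*

- *(a) $K$ has unbounded height.*
- *(b) The behaviour of every tccp program over $K$ is definable in $L^d$.*
- *(c) TL is complete for $L^d$, relative to the valid formulas of $L^d$.*

For many systems no extension of $L$ is needed. A *logical* system is given by a first-order theory $\Delta$ and a set of formulas that contains the equalities $x=y$ and is closed under $\wedge$ and $\exists$. Its constraints are these formulas modulo $\Delta$. Logical systems are finitary.

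**Theorem B.** *Theorem A holds for the original logic $L$ in each of the following cases.*

1. *$K$ consists of existentially quantified conjunctions of equations over a Herbrand universe, of linear equations over a field, or of linear inequalities over an ordered field.*
2. *$K$ is logical and has a pairing constraint $\pi(x,y,z)$: in each model, every pair $(x,y)$ has some $z$ satisfying $\pi$, and $z$ determines $(x,y)$. An example is the list constraint $z=[x\,|\,y]$.*
3. *$K$ consists of all first-order formulas modulo an arbitrary theory.*
4. *$K$ is logical and the models of $\Delta$ have bounded finite size.*
5. *$K$ is degenerate.*

*The implications (b)⇒(c)⇒(a) hold for $L$ over every $K$.*

In particular, over every nondegenerate system in cases 1–4, TL is relatively complete for $L$ itself, with no expressibility assumption.

**Theorem C.** *The following are equivalent.*

- *The set of valid constant-free formulas of $L$ is recursively enumerable.*
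- *This set is decidable.*
- *$K$ has bounded height and the first-order theory of $(K,\le)$ is decidable.*

Thus, whenever TL is relatively complete for $L$ or $L^d$, its oracle has no effective axiomatization.

Two qualifications apply. Some rules printed in the arXiv version of [1] need corrections, given in §2.4, and TL means the corrected system. Also, I do not know whether $\mathrm{Diag}$ can be dropped for every system outside Theorem B.

The main difficulty is (a)⇒(b). In $n$ steps a program can create exponentially many processes, each with its own local variables. A formula names only finitely many variables and quantifies only over increasing sequences of length $n$. We show that one constraint on fresh variables can certify all the local stores at an instant (§§4–5). We then show how a formula can address exponentially many variables that it does not name (§6).

## 2. Setting

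We use the denotational semantics of [1], on which the proofs there are based. Stores and quantified constraints range over $K$. Write $[n]=\{1,\dots,n\}$.

### 2.1 Constraints

$K$ is a join-semilattice with least element $\mathit{true}$, and $c\le c'$ means that $c'$ entails $c$. There are countably infinitely many variables. The operations $\exists_x$ and the elements $d_{xy}$ satisfy:

- (C1) The $\exists_x$ are monotone and commute, and $\exists_xc\le c$.
- (C2) $\exists_x(c\sqcup\exists_xc')=\exists_xc\sqcup\exists_xc'$.
- (C3) $d_{xx}=\mathit{true}$, and $d_{xy}=\exists_z(d_{xz}\sqcup d_{zy})$ for $z\ne x,y$.
- (C4) $c\le d_{xy}\sqcup\exists_x(c\sqcup d_{xy})$ for $x\neq y$.

Call $c$ *$x$-free* if $\exists_xc=c$. We use the following standard consequences of the axioms. The $x$-free constraints are closed under $\sqcup$ and every $\exists_y$, and they include each $\exists_xc$. Diagonals are symmetric and transitive, and $\exists_xd_{xy}=\mathit{true}$.

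For a finite set $H$ of variables, $\exists_H$ quantifies all of them. Put $c[y/x]=\exists_x(c\sqcup d_{xy})$ for $y\ne x$, and $c[x/x]=c$. For a finite set $E$ of edges between variables, let $d(E)$ be the join of the corresponding diagonals.

**Lemma 1.** *If $K$ is degenerate, every $\exists_x$ is the identity. Otherwise, $d_{yy'}\le d(E)$ holds exactly when $y$ and $y'$ are connected in $E$, and $K$ has unbounded height.*

*Proof.* Suppose $d_{xy}=\mathit{true}$ for some $x\ne y$. By (C4), $\exists_x$ is the identity. For $x'\ne x$ we get $d_{x'x}=\exists_xd_{x'x}=\mathit{true}$, so $\exists_{x'}$ is the identity too. Hence all diagonals are $\mathit{true}$.

Now let $K$ be nondegenerate, so that $d_{yy'}\ne\mathit{true}$ whenever $y\ne y'$. Connectedness implies the inequality by transitivity.

If $y,y'$ are not connected, form two stars $E'$ by attaching each other vertex to $y$ if it is in the component of $y$, and to $y'$ otherwise. Then $d(E)\le d(E')$. Quantifying the attached vertices turns $d(E')$ into $\mathit{true}$ and fixes $d_{yy'}$. Thus $d_{yy'}\not\le d(E)$.

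In particular, diagonals on disjoint pairs are *independent*: none is below a join of the others. So the height is unbounded. ∎

### 2.2 Programs

Agents are given by
$$A::=\mathbf{tell}(c)\ \Big|\ \sum_i\mathbf{ask}(c_i)\to A_i\ \Big|\ \mathbf{now}\ c\ \mathbf{then}\ A\ \mathbf{else}\ B\ \Big|\ A\parallel B\ \Big|\ \exists xA\ \Big|\ \mathsf p .$$
A program is an agent together with finitely many declarations $\mathsf p::B$. As in [1], each call $p(y)$ that occurs has its own declaration, so we treat it as a name $\mathsf p$. Recursion is guarded: every call in a body lies under an $\mathbf{ask}$.

A *trace* is a sequence $(I_t,O_t)_{t\in[n]}$, with $n\ge1$, such that $I_1\le O_1\le I_2\le\dots\le O_n$. It *stutters* at $t$ if $I_t=O_t$. The behaviour $[\![A]\!]$ is the set of traces given by the following clauses.

- **Tell.** We have $n\ge2$ and $O_1=I_1\sqcup c$, and all later steps stutter.
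- **Choice.** Either all steps stutter and no input entails a guard, or the following holds. The first input entailing a guard is $I_m$ with $m<n$, steps $1,\dots,m$ stutter, and the suffix from $m+1$ is in $[\![A_i]\!]$ for some $i$ with $c_i\le I_m$.
- **Now.** The trace is in $[\![A]\!]$ if $c\le I_1$, and in $[\![B]\!]$ otherwise.
- **Parallel.** We have $O_t=O'_t\sqcup O''_t$ for some $(I,O')\in[\![A]\!]$ and $(I,O'')\in[\![B]\!]$.
- **Hiding.** For some $(I',O')\in[\![A]\!]$, with $O'_0=\mathit{true}$,
$$I'_t=\exists_xI_t\sqcup O'_{t-1},\qquad O_t=I_t\sqcup\exists_xO'_t. \tag{1}$$
- **Call.** The trace belongs to the body.

By guardedness, these clauses form a well-founded recursion. Passing through a choice shortens the trace, and only boundedly many other clauses can be applied in succession.

### 2.3 The logic

Terms are built from constraint constants and constraint variables $p,q,\dots$ by $\sqcup$ and the $\exists_x$. Atoms are $e\le e'$ and $X(e)$, where $X$ is a predicate variable. Two predicate variables, $I$ and $O$, are distinguished.

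A *chain* is a weakly increasing map $[n]\to K$. A model assigns a constraint to each constraint variable and a chain of a common length $n$ to each predicate variable, such that $(I,O)$ is a trace. The atom $X(e)$ means $e\le X_1$.

Formulas are closed under the Boolean connectives and the following operators.

- The temporal operators $\bigcirc$ and $\mathcal U$ refer to suffixes, with $\bigcirc$ staying in place when $n=1$. The operators $\Diamond$ and $\Box$ are derived as usual.
- The quantifiers $\exists p$ and $\exists X$ change one variable, within the class of models.
- The formula $\exists x\phi$ holds if $\phi$ holds in a model obtained by changing the chains without changing their images under $\exists_x$.

Let $|\phi|$ be the set of traces on which $\phi$ holds for all values of the other variables. The assertion $A\ \mathit{sat}\ \phi$ is *valid* if $[\![A]\!]\subseteq|\phi|$. A formula is *closed* if it has no free constraint or predicate variables except $I,O$. A set of traces is *definable* if it equals $|\phi|$ for a closed $\phi$.

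### 2.4 The proof system

In equations we write $X$ for the current value of a predicate, which is the largest $p$ with $X(p)$. We write $X^+$ for its next value. Put
$$\begin{aligned}
\mathit{last}&:=\forall X\,(X^+=X), &\mathit{stut}&:=(O=I),\\
\mathit{wait}&:=\mathit{stut}\wedge\textstyle\bigwedge_i\neg I(c_i), &\phi\langle X\rangle&:=\exists O\,(\Box(O=X)\wedge\phi),\\
\mathit{inv}(x)&:=\Box(O=I\sqcup\exists_xO), &\mathit{loc}(x)&:=(I=\exists_xI)\wedge\Box(\neg\mathit{last}\to I^+=\exists_xI^+\sqcup O).
\end{aligned}$$
Since $|K|\ge2$, $\mathit{last}$ holds exactly at the last position.

Rules T1–T5 have the following conclusions. Their premises are $A_i\ \mathit{sat}\ \phi_i$, $A\ \mathit{sat}\ \phi$ and $B\ \mathit{sat}\ \psi$, as applicable.

- **T1.** $\mathbf{tell}(c)\ \mathit{sat}\ \neg\mathit{last}\wedge (O=I\sqcup c)\wedge\bigcirc\Box\mathit{stut}$.
- **T2.** $\sum_i\mathbf{ask}(c_i)\to A_i\ \mathit{sat}\ \Box\mathit{wait}\vee\bigvee_i\mathit{wait}\ \mathcal U\,(I(c_i)\wedge\mathit{stut}\wedge\neg\mathit{last}\wedge\bigcirc\phi_i)$.
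- **T3.** $\mathbf{now}\ c\ \mathbf{then}\ A\ \mathbf{else}\ B\ \mathit{sat}\ (I(c)\wedge\phi)\vee(\neg I(c)\wedge\psi)$.
- **T4.** $\exists xA\ \mathit{sat}\ \exists x(\phi\wedge\mathit{loc}(x))\wedge\mathit{inv}(x)$.
- **T5.** $A\parallel B\ \mathit{sat}\ \exists X\exists Y(\phi\langle X\rangle\wedge\psi\langle Y\rangle\wedge\Box(O=X\sqcup Y))$, with $X,Y$ fresh.

The remaining rules are recursion and consequence.

- **T6.** If $\mathsf p::B$ and $B\ \mathit{sat}\ \phi$ is derivable with the additional hypothesis $\mathsf p\ \mathit{sat}\ \phi$, infer $\mathsf p\ \mathit{sat}\ \phi$.
- **T7.** From $A\ \mathit{sat}\ \phi$ infer $A\ \mathit{sat}\ \psi$, if $\phi\to\psi$ is valid.

These are the rules of [1] with three corrections, all written within $L$.

First, the equations concern the current values, not each of their consequences. For example, the printed T1 contains $\forall p(O(p)\to\exists q(I(q)\wedge q\sqcup c=p))$, which fails at $p=\mathit{true}$ unless $c=\mathit{true}$. Second, $\neg\mathit{last}$ excludes steps beyond the end of a trace. Third, $\phi\langle X\rangle$ replaces textual substitution of $X$ for $O$, so that the trace condition is retained under quantifiers.

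With these corrections the rules have the meaning used in the proofs of [1].

**Lemma 2.** *Let $\chi$ be the formula in the conclusion of one of T1–T5. Then $|\chi|$ contains the set obtained by applying the corresponding semantic clause to the sets $|\phi|$ of the premises. Equality holds if the premises are closed.*

*Proof.* T1, T2, T3 and T5 transcribe their clauses. For T4, equations (1) and (C2) give
$$\exists_xO_t=\exists_xI_t\sqcup\exists_xO'_t=\exists_xO'_t,\qquad \exists_xI'_t=\exists_xI_t\sqcup\exists_xO'_{t-1}=\exists_xI_t .$$
So the two traces have the same image under $\exists_x$. For traces with the same image, (1) says exactly that $(I',O')$ satisfies $\mathit{loc}(x)$ and $(I,O)$ satisfies $\mathit{inv}(x)$. ∎

This also shows that (1) is equivalent to the definition of hiding in [1]. The next lemma is the theorem of [1]. We reprove it for the corrected rules.

**Lemma 3.** *TL is sound, for both $L$ and $L^d$. It is complete if all behaviours are definable.*

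*Proof.* Call an assertion *$m$-valid* if it holds for traces of length at most $m$. We show by induction on derivations that, if the hypotheses are $m$-valid, then the conclusion is $m$-valid, and is $(m+1)$-valid when all calls in its agent are guarded.

For T1–T5 use Lemma 2, noting that a choice shortens the trace. Hypotheses, which concern only calls, and T7 are immediate. For T6, the body is guarded. So, for $k<m$, $k$-validity of $\mathsf p\ \mathit{sat}\ \phi$ implies its $(k+1)$-validity. Induction on $k$ finishes this case and proves soundness.

Now let $\psi_B$ define $[\![B]\!]$. We derive $B\ \mathit{sat}\ \psi_B$ from any set of hypotheses of the form $\mathsf p\ \mathit{sat}\ \psi_{\mathsf p}$. Use induction on the number of procedures without a hypothesis, and then on $B$. For a call without a hypothesis, add the hypothesis, treat the body, and apply T7 and T6. For agents other than calls, use Lemma 2 and T7.

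Finally, if $A\ \mathit{sat}\ \phi$ is valid, so is $\psi_A\to\phi$, and T7 applies. ∎

## 3. A first-order form of the logic

Let $\mathsf M$ be first-order logic with three sorts: positions $([n],<)$, constraints (with the terms and order of §2.3), and chains (with evaluation $X_t$). When we work with $L^d$, $\mathsf M$ also has $\mathrm{Diag}$.

**Lemma 4.** *Every set $|\phi|$ is definable in $\mathsf M$. Conversely, an $\mathsf M$-formula with only $I,O$ free translates effectively into a closed temporal formula that is equivalent on traces. No new constants are needed.*

*Proof.* For the first claim, write out the truth definition, with a position variable marking the current suffix. A chain on a suffix extends to $[n]$ by padding with $\mathit{true}$. In $\exists x\phi$, only $I$, $O$ and the predicates free in $\phi$ need to be requantified. Finally, quantify the remaining free variables other than $I,O$ universally.

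For the converse, represent a position variable $t$ by the first position at which a fresh predicate $X^t$ differs from $\mathit{true}$, the definable least constraint. Write $\nu_t$ for $X^t\ne\mathit{true}$, and restrict quantification over $X^t$ by $\Diamond\nu_t$. Translate
$$s\le t\quad\text{as}\quad\Box(\nu_t\to\nu_s),\qquad\quad p\le Y_t\quad\text{as}\quad(\neg\nu_t)\ \mathcal U\,(\nu_t\wedge Y(p)).$$
All other atoms involving positions or chains reduce to these. ∎

From now on we argue in $\mathsf M$.

**Lemma 5.** *If $K$ has unbounded height, $\mathsf M$ defines the graphs of addition and multiplication on $[n]$. It can quantify over subsets of $[n]$, over words of length at most $n$ in a fixed finite alphabet, and over decreasing sequences $[n]\to K$.*

*If $K$ is nondegenerate, $\mathsf M$ can also quantify over relations on $[n]$ of any fixed arity.*

*Proof.* Every subset of $[n]$ has the form $\{t:Y_t\ne Y_{t-1}\}$ for a chain $Y$, where $Y_0=\mathit{true}$. A word is a tuple of subsets.

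Choose a strictly increasing chain $X$. Monotone maps $f:[n]\to[n]$ are represented by chains $Y$ with $Y_t=X_{f(t)}$. Now $i+j=k$ holds iff some such $f$ has $f(1)=i+1$, $f(t+1)=f(t)+1$ for $t<j$, and $f(j)=k$. For multiplication use $f(1)=i$ and $f(t+1)=f(t)+i$. The reversal $t\mapsto n+1-t$ is therefore definable, and it turns chains into decreasing sequences.

If $K$ is nondegenerate, take independent constraints $a_{\bar t}$ for $\bar t\in[n]^k$, by Lemma 1. For $i\in[k]$ put
$$X^i_s=\bigsqcup_{t_i<s}a_{\bar t},\qquad Y^i_s=\bigsqcup_{t_i>s}a_{\bar t}.$$
These sequences are increasing and decreasing in $s$, respectively. Given $R\subseteq[n]^k$, let $c=\bigsqcup_{\bar t\in R}a_{\bar t}$. Then
$$\bar s\in R\iff c\not\le\bigsqcup_i\,(X^i_{s_i}\sqcup Y^i_{s_i}),$$
because the right-hand join is the join of all $a_{\bar t}$ with $\bar t\ne\bar s$. Quantifying over $c$, $X^i$ and $Y^i$ thus quantifies over all $R$. ∎

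We treat these objects as further sorts. An additional index $0$ is handled by an extra variable or a case distinction.

A family of relations or maps is *uniformly definable* if one formula, independent of $n$, defines each member for suitable values of its parameters.

## 4. Runs and least solutions

Fix a program with main agent $A$. In this section "agent" means an occurrence of a subagent in the program.

A *schedule* of length $n$ is a finite tree whose nodes $u$ carry an agent $A_u$ and a start time $j_u\in[n]$. Its root $r$ carries $(A,1)$, and the following conditions hold.

- A tell node is a leaf with $j_u<n$.
- A choice node is a leaf, or has one child $(A_i,m+1)$ with $j_u\le m<n$.
- A now node has one of its branches as its only child.
- A parallel node has its two components as children.
- A hiding or call node has its body as its only child.

In the last three cases the children start at $j_u$. Each edge has a *hidden set* $H$, which is $\{x\}$ if the parent is $\exists xB$ and is empty otherwise.

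The schedule *agrees* with constraints $J_{u,t}$ if the following hold.

- A now node with guard $c$ takes its first branch iff $c\le J_{u,j_u}$.
- At a choice leaf, no guard is below $J_{u,t}$ for $j_u\le t\le n$.
- At a choice node with child $(A_i,m+1)$, no guard is below $J_{u,t}$ for $j_u\le t<m$, and $c_i\le J_{u,m}$.

A *run* is a schedule with a trace $s_u=(I_{u,t},O_{u,t})_{j_u\le t\le n}$ at each node, obtained from the children's traces by the semantic clause for $A_u$. Thus $[\![A]\!]$ is the set of root traces of runs.

For $0\le t\le n$ and $c\in K$, a *$(t,c)$-solution* of a schedule is a family $(S_u)$ of constraints such that:

- $c\le S_r$;
- $c'\le S_u$ whenever $A_u=\mathbf{tell}(c')$ and $j_u\le t$;
- $\exists_HS_u=\exists_HS_v$ for every edge $uv$ with hidden set $H$.

There is a least solution, computed in two passes. At a node $\mathbf{tell}(c')$, put $D_u(t)=c'$ if $j_u\le t$, and $D_u(t)=\mathit{true}$ otherwise. At other nodes, let $D_u(t)$ be the join of $\exists_HD_v(t)$ over the children $v$. Then put
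$$\Lambda_r(t,c)=c\sqcup D_r(t),\qquad \Lambda_v(t,c)=\exists_H\Lambda_u(t,c)\sqcup D_v(t)\quad(v\text{ a child of }u). \tag{2}$$

Since $\exists_HD_v\le D_u\le\Lambda_u$, axiom (C2) gives $\exists_H\Lambda_v=\exists_H\Lambda_u$. So $\Lambda$ is a solution. Every solution $S$ satisfies $D_u\le S_u$, by induction from the leaves, and then $\Lambda_u\le S_u$, by induction from the root.

Both $D$ and $\Lambda$ increase with $t$, and $D_u(t)=\mathit{true}$ for $t<j_u$.

**Lemma 6.** *A trace $(I,O)$ belongs to $[\![A]\!]$ iff some schedule satisfies $O_t=\Lambda_r(t,I_t)$ for all $t$ and agrees with $J_{u,t}:=\Lambda_u(t-1,I_t)$. Moreover, every run with root trace $(I,O)$ satisfies*
$$I_{u,t}=J_{u,t},\qquad O_{u,t}=J_{u,t}\sqcup D_u(t). \tag{3}$$

*Proof.* Take a run. We show by induction from the leaves that $O_{u,t}=I_{u,t}\sqcup D_u(t)$. For a tell node this holds because the told constraint is contained in all later inputs. For choice, now, parallel and call nodes it follows directly from the clause.

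Let $u$ be a hiding node with child $v$. By (1), the claim for $v$, and induction on $t$,
$$I_{v,t}=\exists_xI_{u,t}\sqcup D_v(t-1).$$
Hence
$$O_{u,t}=I_{u,t}\sqcup\exists_x(\exists_xI_{u,t}\sqcup D_v(t))=I_{u,t}\sqcup D_u(t),$$
as claimed.

The claim implies $D_u(t-1)\le I_{u,t}$ at every node. Therefore $I_{v,t}=\exists_HI_{u,t}\sqcup D_v(t-1)$ on every edge, and $I_{r,t}=I_t\sqcup D_r(t-1)$. Comparing with (2) gives (3). The two conditions on the schedule follow.

Conversely, given such a schedule, define $s_u$ by (3). It is a trace, because $J_{u,t}\sqcup D_u(t)\le J_{u,t+1}$. The root trace is $(I,O)$, because $D_r(0)=\mathit{true}$ and $D_r(t-1)\le O_{t-1}\le I_t$ for $t>1$.

On an edge with $H=\emptyset$, the two inputs are equal. The clauses other than hiding then follow from agreement, the definition of $D$, and $D_u(t-1)\le J_{u,t}$.

On a hiding edge, (2) gives
$$I_{v,t}=\exists_xI_{u,t}\sqcup D_v(t-1),\qquad O_{v,t}=\exists_xI_{u,t}\sqcup D_v(t).$$
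These imply (1), using monotonicity in $t$, (C2) and $D_v(j_v-1)=\mathit{true}$. So we have a run. ∎

## 5. Definability from addresses

Fix a set of three variables $Z=\{z,z',z''\}$.

**Definition.** The logic *has addresses* over $K$ if, for every finite nonempty alphabet $\Gamma$, there is an $\mathsf M$-formula $\theta$ with the following property. Let $n\ge 1$, let $y_w$ for $w\in\Gamma^n$ be distinct variables outside $Z$, and let $a\not\le c$. Then there is a constraint $\beta$, depending only on the $y_w$, such that $a\not\le c\sqcup\beta$ and, for suitable parameters, $\theta$ defines the map
$$w\longmapsto\beta\sqcup d_{zy_w}.$$

Nothing is required of $\theta$ for other parameter values. We will never have to recognize the intended parameters.

**Proposition 7.** *If $K$ is nondegenerate and the logic has addresses, every behaviour is definable.*

*Proof.* **Step 1: quantifying over subsets of $\Gamma^n$.** Let $T\subseteq\Gamma^n$. Choose distinct variables $y$, $y'$ and $y_w$ outside $Z$, and put
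$$c=\bigsqcup_{w\in T}d_{y_wy}\ \sqcup\ \bigsqcup_{w\notin T}d_{y_wy'}.$$
By Lemma 1, $d_{yy'}\not\le c$. Take $\beta$ as in the definition, with $a=d_{yy'}$. Then
$$w\in T\iff d_{zy}\le c\sqcup\beta\sqcup d_{zy_w}.$$
The forward implication is transitivity. If the inequality held for some $w\notin T$, its right side would entail $d_{yy'}$. Applying $\exists_z$ would give $d_{yy'}\le c\sqcup\beta$, a contradiction. So the subsets of $\Gamma^n$ are uniformly definable, and we can quantify over them.

**Step 2: quantifying over schedules.** Code a node $u$ by the word whose $t$-th letter is the possibly empty list of agents with start time $t$ on the path from the root to $u$. By guardedness, these lists have bounded length. So they lie in a finite alphabet $\Gamma$ that depends only on the program.

Distinct nodes have distinct codes. The agent, the start time and the parent relation are first-order definable from the letters. A set of words codes a schedule iff it contains the root code, every other member is a child of a member, and each member has children as prescribed in §4. These conditions are expressible. By Step 1, we can quantify over schedules.

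**Step 3: defining least solutions.** Let $V$ be a finite nonempty set containing all variables hidden in the program. Regard a pair $(u,x)$, with $u$ a node and $x\in V$, as a word over $\Gamma\times V$ with constant second component. Let $\theta$ be the address formula for this alphabet.

Call a family $(S_u)$ *coded* if, for some constraint $b$ and some parameters, $\theta$ defines a map $(u,x)\mapsto e_{u,x}$ and
$$S_u=b\sqcup\bigsqcup_{x\in V}e_{u,x}[x/z].$$
We can quantify over coded families and say that one is a $(t,c)$-solution. We claim that, for every node $u_0$ and every constraint $a$,
$$a\le\Lambda_{u_0}(t,c)\iff a\le S_{u_0}\text{ for every coded }(t,c)\text{-solution }S. \tag{4}$$

The forward implication holds because $\Lambda$ is least. For the converse, write $\Lambda_u=\Lambda_u(t,c)$ and suppose $a\not\le\Lambda_{u_0}$.

Since $K$ is finitary, we can choose distinct variables $y_w$, for $w\in(\Gamma\times V)^n$, outside $V\cup Z$, on which neither $a$ nor any $\Lambda_u$ depends. Let $Y_u=\{y_{u,x}:x\in V\}$. For nodes $u$, and edges $uv$ with hidden set $H$, put
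$$\delta_u=\bigsqcup_{x\in V}d_{x\,y_{u,x}},\qquad b_u=\exists_V(\Lambda_u\sqcup\delta_u),\qquad \varepsilon_{uv}=\bigsqcup_{x\in V\setminus H}d_{y_{u,x}\,y_{v,x}}.$$
Let $b$ be the join of all $b_u$ and $\varepsilon_{uv}$. It is $V$-free. Applying (C4) once for each $x\in V$ gives
$$b_u\sqcup\delta_u=\Lambda_u\sqcup\delta_u. \tag{5}$$

We next show that $a\not\le b\sqcup\delta_{u_0}$. The argument is the one showing that a pairwise consistent acyclic join is globally consistent [8]. For adjacent nodes $u,v$, in either order, (C2) and (C3) give $\exists_{Y_v}(\delta_v\sqcup\varepsilon_{uv})=\exists_H\delta_u$. Hence
$$\begin{aligned}
\exists_{Y_v}(b_v\sqcup\varepsilon_{uv})&=\exists_V(\Lambda_v\sqcup\exists_H\delta_u)\\
&=\exists_V(\exists_H\Lambda_v\sqcup\exists_H\delta_u)\\
&=\exists_V(\exists_H\Lambda_u\sqcup\exists_H\delta_u)\ \le\ b_u .
\end{aligned}$$

Root the tree at $u_0$ and remove its other nodes one leaf at a time. When $v$ is a leaf with neighbour $u$, only the joinands $b_v$ and $\varepsilon_{uv}$ of $b\sqcup\delta_{u_0}$ still involve $Y_v$. By the inequality above, applying $\exists_{Y_v}$ simply deletes them.

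We end with $b_{u_0}\sqcup\delta_{u_0}$. By (5), applying $\exists_{Y_{u_0}}$ turns this into $\Lambda_{u_0}$. All these quantifiers fix $a$. So $a\le b\sqcup\delta_{u_0}$ would imply $a\le\Lambda_{u_0}$, contrary to assumption.

The definition of addresses now supplies $\beta$ with $a\not\le b\sqcup\delta_{u_0}\sqcup\beta$, such that the family
$$S_u=b\sqcup\beta\sqcup\delta_u$$
is coded. By (5), $\Lambda_u\le S_u$, so $S$ satisfies the lower bounds required of a solution. On an edge $uv$,
$$\exists_HS_u=b\sqcup\beta\sqcup\exists_H\delta_u=b\sqcup\beta\sqcup\exists_H\delta_v=\exists_HS_v,$$
because $b\sqcup\beta$ is $V$-free and $\varepsilon_{uv}\le b$. Thus $S$ is a coded solution with $a\not\le S_{u_0}$. This proves (4).

**Step 4.** By (4), $\Lambda_u(t,c)$ is definable from the schedule, $u$, $t$ and $c$. So the condition in Lemma 6 is expressible in $\mathsf M$. Apply Lemma 4. ∎

## 6. Constructing addresses

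In this section $K$ is nondegenerate. Each construction follows a word one letter at a time. A chain can record such a computation only if its states increase, so we arrange that they do.

**Lemma 8.** *Consider families $(P_v)_{v\in U}$ of constraints, where $U\subseteq\Gamma^{\le n}$ is nonempty and prefix-closed. Suppose that, whenever $v\gamma\in U$, we have $P_v\le P_{v\gamma}$, and $P_{v\gamma}$ is uniformly definable from $P_v$, $|v|$ and the letter $\gamma$, with parameters independent of $v$. Then $v\mapsto P_v$ is uniformly definable on $U$.*

*Proof.* Take the value at the empty word as a parameter $X_0$. Then $p=P_v$ iff there is a chain $X$ with $X_{|v|}=p$ in which, for $1\le i\le|v|$, $X_i$ is obtained from $X_{i-1}$ by the step for the $i$-th letter of $v$. Such a chain exists by monotonicity, and its first $|v|$ values are forced. ∎

In §§6.1–6.2 we take $\beta=\mathit{true}$. We also extend the given variables $y_w$ to distinct variables $y_v\notin Z$ for all $v\in U=\Gamma^{\le n}$.

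### 6.1 Diagonals, Herbrand constraints and linear constraints

Call $\mathcal E\subseteq K$ *rigid* if it has the following property for every $y\notin Z$. Whenever $E,F$ are disjoint edge sets whose union is a finite forest on variables outside $Z$, the constraint $d_{zy}$ is the unique member of $\mathcal E$ below both $d_{zy}\sqcup d(E)$ and $d_{zy}\sqcup d(F)$.

**Lemma 9.** *If some rigid set is definable, the logic has addresses.*

*Proof.* Put $e_v=d_{zy_v}$, and let $P_v$ be the join of the $e_u$ over all prefixes $u$ of $v$. As parameters take the decreasing sequence $Q_i=\bigsqcup_{|u|\ge i}e_u$ and, for $k\in\mathbb Z/2$ and $\gamma\in\Gamma$, the constraints
$$N_k=\bigsqcup_{|u|\equiv k}e_u,\qquad G_{k,\gamma}=\bigsqcup_{|u|\equiv k,\ |u|<n}d_{y_uy_{u\gamma}}.$$

First, $e_v$ is the unique member of $\mathcal E$ below $P_v$ and $Q_{|v|}$. Here $E$ joins $y_v$ to the variables of the proper prefixes of $v$, and $F$ joins it to the other $y_u$ with $|u|\ge|v|$. Their union is a star.

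Second, if $|v|\equiv k$ and $|v|<n$, then $e_{v\gamma}$ is the unique member of $\mathcal E$ below $e_v\sqcup G_{k,\gamma}$ and $N_{k+1}$. To see this, note that $e_v\sqcup G_{k,\gamma}=e_{v\gamma}\sqcup G_{k,\gamma}$. Take $E$ to be the matching in $G_{k,\gamma}$, and let $F$ join $y_{v\gamma}$ to the other variables of parity $k+1$. Their union is a star with pendant edges.

Thus $P_{v\gamma}=P_v\sqcup e_{v\gamma}$ is definable from $P_v$, $|v|$ and $\gamma$. Lemma 8 defines $P_w$, and the first observation recovers $e_w$. ∎

**The logic $L^d$.** The set $\{d_{zy}:y\ne z\}$ is defined by $\mathrm{Diag}(p)\wedge\exists_zp\ne p$. If its member $d_{zy'}$ is below both constraints in the definition of rigidity, Lemma 1 shows that $y'$ is connected to $y$ in both $E$ and $F$. In a forest this forces $y'=y$. So **$L^d$ has addresses over every nondegenerate $K$.**

**The logic $L$ in case 1 of Theorem B.** Let $\mathcal E$ consist of the $e$ with
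$$\exists_{z'}e=e,\qquad\exists_ze=\mathit{true},\qquad d_{zz'}\le e\sqcup e[z'/z].$$
It contains $d_{zy}$ for $y\notin Z$. Each member is the graph $z=f(\bar y)$ of a total function. The inequality $e\le d_{zy}\sqcup d(E)$ says that $f$ equals $y$ on all solutions of $d(E)$. Suppose this holds for both $E$ and $F$. We show that $f=y$ everywhere.

*Linear constraints.* The equations given by the edges of a forest are linearly independent. Hence every assignment is a sum $\alpha=\alpha_1+\alpha_2$ of a solution of $d(E)$ and a solution of $d(F)$. For equations the graph of $f$ is affine, so
$$f(\alpha)=f(\alpha_1)+f(\alpha_2)-f(0)=\alpha(y).$$
For inequalities the graph is convex, so
$$f(\alpha)=\tfrac12\big(f(2\alpha_1)+f(2\alpha_2)\big)=\alpha(y).$$

*Herbrand constraints.* By unification, the solutions of $e$ in $(z,\bar y)$ are the ground instances of a tuple of terms $(t_0,t_1,\dots,t_k)$. By nondegeneracy there are ground terms with different root symbols. Totality therefore forces $t_1,\dots,t_k$ to be distinct variables, and functionality forces $t_0$ to contain no other variable.

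So $f$ is given by a term. Since it equals $y$ on all solutions of $d(E)$, this term is a variable connected to $y$ in $E$. The same holds for $F$, so the term is $y$.

In all these systems $\mathcal E$ is rigid, so $L$ has addresses.

### 6.2 Pairing

Iterating $\pi$ gives a constraint $\pi_U(\bar x;z)$, with $\bar x=(x_v)_{v\in U}$, such that every tuple has a code $z$ and a code determines its tuple. For a partial injection $f$ on $U$, put
$$R_f(z,z')=\exists\bar x\,\exists\bar x'\Big(\pi_U(\bar x;z)\wedge\pi_U(\bar x';z')\wedge\bigwedge_{v\in\operatorname{dom}f}x'_{f(v)}=x_v\Big).$$
Write $R_T$ when $f$ is the identity on $T$.

For constraints in $z,z'$, relational composition is the term
$$c\,;c'=\exists_{z''}(c[z''/z']\sqcup c'[z''/z]).$$
The properties of $\pi_U$ give
$$R_T\sqcup R_{T'}=R_{T\cup T'},\qquad R_f\,;R_g=R_{g\circ f}.$$
For the second identity, $f$ and $g$ each prescribe some entries of the middle tuple. These prescriptions are compatible exactly when the equalities for $g\circ f$ hold.

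Let $P_v=R_T$, where $T$ is the set of prefixes of $v$. Let $\sigma_\gamma$ be the partial injection $u\mapsto u\gamma$. As parameters take $R_{\sigma_\gamma}$, $R_{\sigma_\gamma^{-1}}$ and the decreasing sequence $Q_i=R_{\{u:|u|\ge i\}}$. Then
$$R_{\{v\}}=P_v\,;Q_{|v|},\qquad P_{v\gamma}=P_v\sqcup\big(R_{\sigma_\gamma^{-1}};R_{\{v\}};R_{\sigma_\gamma}\big).$$
By Lemma 8, $w\mapsto R_{\{w\}}$ is uniformly definable.

Finally, take the parameters $G=\pi_U(z,\dots,z;z')$ and $C=\pi_U((y_v)_{v\in U};z')$. Then
$$\exists_{z'}\big((G\,;R_{\{w\}})\sqcup C\big)=d_{zy_w}.$$
So $L$ has addresses in case 2.

### 6.3 Full first-order constraints

Suppose $K$ consists of all formulas modulo $\Delta$, and there is no finite bound on the sizes of the models of $\Delta$. Negation is definable from $\le$, since $K$ is a Boolean algebra.

**Step 1: variables with distinct values.** Let $U\subseteq\Gamma^{\le n}$ be nonempty and prefix-closed. Let $x_v\notin Z$ for $v\in U$ be variables, and let $\beta$ be a $Z$-free constraint entailing that their values are pairwise distinct. For $T\subseteq U$ and $\rho\subseteq U^2$ put
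$$\widehat T=\beta\wedge\bigvee_{v\in T}z=x_v,\qquad \widehat\rho=\beta\wedge\bigvee_{(u,v)\in\rho}(z'=x_u\wedge z=x_v).$$
Distinctness gives
$$\widehat{T\setminus T'}=\widehat T\wedge\neg\widehat{T'},\qquad \widehat{\rho(T)}=\exists_{z'}(\widehat T[z'/z]\sqcup\widehat\rho\,).$$

Let $T_v$ be the set of extensions of $v$ in $U$, including $v$, and put $P_v=\widehat{T_v}$. Then $P_v\le P_{v\gamma}$. The set $\{v\}$ is $T_v$ minus its image under the proper-prefix relation. The set $T_{v\gamma}$ is the image of $\{v\}$ under the relation "$u'$ extends $u\gamma$".

Take the codes of these $|\Gamma|+1$ relations as parameters. By Lemma 8, the map $v\mapsto\widehat{\{v\}}=\beta\sqcup d_{zx_v}$ is uniformly definable on $U$.

**Step 2: relations between words.** Take $U=\Gamma^{\le n}$, and let $\beta$ state only distinctness. It is satisfiable by our assumption on $\Delta$. Hence $v\in T$ iff $\widehat T\le\widehat{\{v\}}$.

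So all sets of words of length at most $n$ are uniformly definable. Using a product alphabet with a padding symbol, so are all binary relations between such words.

**Step 3: arbitrary variables.** Given the $y_w$ and $a\not\le c$, choose a model and an assignment satisfying $c\wedge\neg a$. Let $\beta$ be the conjunction of all equalities and disequalities between the $y_w$ that hold in this assignment. Then $a\not\le c\sqcup\beta$.

Choose one variable from each equality class. There are at most $|\Gamma|^n$ classes, so we can index these representatives as $x_v$, with $v$ in a prefix-closed $U\subseteq\Gamma^{\le n}$. Let $x_{h(w)}$ be the representative of $y_w$.

Step 2 defines $h$. Step 1, with separate parameters, then defines
$$w\longmapsto\beta\sqcup d_{zx_{h(w)}}=\beta\sqcup d_{zy_w}.$$
So $L$ has addresses.

## 7. Finite domains and degenerate systems

In these cases we do not address individual processes. Instead we give short names to their traces.

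**Lemma 10.** *Fix a program, a finite set $\Phi$ and $k\ge1$. Suppose that formulas with parameters assign to each name in $\Phi\times[n]^k$ at most one trace on a final segment of $[n]$. Suppose that, for every run, suitable parameters give a name to every $s_u$. If $\mathsf M$ can quantify over $k$-ary relations on $[n]$, the behaviour of the program is definable.*

*Proof.* Assert that there are parameters and sets of names $N_B$, one for each agent $B$ of the program, with the following properties.

- The trace $(I,O)$ has a name in $N_A$.
- Every name in $N_B$ denotes a trace obtained by the clause for $B$ from traces named in the sets of its immediate subagents, or of its body if $B$ is a call.

This is expressible in $\mathsf M$. A run supplies such sets. Conversely, induction along the well-founded recursion of §2.2 shows that every trace named in $N_B$ belongs to $[\![B]\!]$. ∎

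**Proposition 11.** *Every behaviour is definable in $L$ if $K$ is degenerate of unbounded height, or if $K$ is nondegenerate and falls under case 4.*

*Proof.* First let $K$ be degenerate. Every $\exists_x$ is the identity, so in a run $J_{u,t}=I_t$ at every node. For each constraint $c$ told in the run, take its earliest telling time $\tau_c$ as a parameter. The number of these parameters is bounded in terms of the program.

Let $C_u$ be the set of constraints $c$ told at time $\tau_c$ in the subtree of $u$. If $\tau_c<t$, then $c\le I_t$. So (3) becomes
$$I_{u,t}=I_t,\qquad O_{u,t}=I_t\sqcup\bigsqcup\{c\in C_u:\tau_c=t\}.$$
Thus $(C_u,j_u)$ names $s_u$. Apply Lemmas 5 and 10 with $k=1$.

Now let $K$ be nondegenerate, with all models of size at most $m$. Let $V$ be the set of variables hidden in the program. Consider terms built from one argument $\xi$, $\mathit{true}$ and the program's constraints, using $\sqcup$ and $\exists_x$ for $x\in V$. Let $\mathcal F$ be the set of functions $K\to K$ that they define.

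The set $\mathcal F$ is finite. To see this, fix a model with domain $\Omega$ and values for the variables outside $V$. Constraints become subsets of $\Omega^V$, and the operations become intersection and cylindrification. There are at most $m$ such finite algebras up to isomorphism. Treat the program's constraints as further arguments. Two terms inducing the same operation on each of these algebras define the same function on $K$, and there are only finitely many such operations.

By (2) and (3), $I_{u,t}=f_t(I_t)$ and $O_{u,t}=g_t(I_t)$, where
$$f_t(\xi)=\Lambda_u(t-1,\xi),\qquad g_t(\xi)=f_t(\xi)\sqcup D_u(t).$$
These functions lie in $\mathcal F$ and increase pointwise with $t$. So the pair $(f_t,g_t)$ changes at most $2|\mathcal F|$ times.

Name $s_u$ by the list of values of this pair, its start time and its times of change, padded to a fixed length. Each member of $\mathcal F$ is given by a term, so the named trace is definable from the name and $I$. Apply Lemmas 5 and 10. ∎

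## 8. Bounded height

If $K$ has bounded height, it is degenerate by Lemma 1. Then $\mathrm{Diag}(p)$ just means $p=\mathit{true}$, so $L$ and $L^d$ have the same expressive power. The next lemma is a simple instance of the Feferman–Vaught method [9].

**Lemma 12.** *Let $K$ have bounded height. Every $\mathsf M$-formula without free chain variables is effectively equivalent to a finite disjunction of formulas $\alpha\wedge\kappa$. Here $\alpha$ is a first-order formula about $([n],<)$, and $\kappa$ is one about $(K,\le)$ with no new constants.*

*Proof.* For some fixed $h$, each chain takes at most $h$ values. Replace a chain variable by $h$ constraint variables and the positions at which its value changes. Replace each evaluation $X_t$ by a case distinction on $t$. The operation $\sqcup$ is definable from $\le$, and each $\exists_x$ is the identity.

Now every atom concerns one sort only. Disjunctions of the stated form are closed under Boolean operations. An existential quantifier distributes over the disjunction and then applies to only one conjunct. Induction on the formula finishes the proof. ∎

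We use the standard fact that finite linear orders with at least $2^k$ elements satisfy the same sentences of quantifier rank $k$ [10, Chapter 3]. Hence the truth value of a sentence in $([n],<)$ is eventually constant, and it is decidable whether a sentence holds for all $n$.

The following counterexample is in the spirit of Wand's for Hoare logic [11]. It uses the inability of temporal logic to count modulo two [12].

**Proposition 13.** *If $K$ has bounded height, TL is incomplete.*

*Proof.* Choose $a\ne\mathit{true}$ and declare
$$\begin{aligned}
\mathsf{odd}&::\mathbf{now}\ a\ \mathbf{then}\ \mathbf{tell}(a)\ \mathbf{else}\ (\mathbf{ask}(\mathit{true})\to\mathsf{even}),\\
\mathsf{even}&::\mathbf{now}\ a\ \mathbf{then}\ (\mathbf{ask}(\mathit{true})\to\mathsf{loop})\ \mathbf{else}\ (\mathbf{ask}(\mathit{true})\to\mathsf{odd}),\\
\mathsf{loop}&::\mathbf{ask}(\mathit{true})\to\mathsf{loop}.
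\end{aligned}$$
By induction on length, $\mathsf{loop}$ has no traces. Likewise, in every trace of $\mathsf{odd}$, the first $t$ with $a\le I_t$ exists and is odd. In every trace of $\mathsf{even}$, it exists and is even. Parallel components share their inputs, so the assertion
$$\mathsf{odd}\parallel\mathsf{even}\ \ \mathit{sat}\ \ \bot$$
is valid, where $\bot$ is a contradictory formula.

Suppose it is derivable. The derivation ends with T5, followed by zero or more applications of T7. Let the premises of this T5 be $\mathsf{odd}\ \mathit{sat}\ \phi$ and $\mathsf{even}\ \mathit{sat}\ \psi$, and let $\chi$ be its concluding formula. The premises are valid by soundness, and $\chi\to\bot$ is valid.

Let $s_k$ be the stuttering trace of length $k+1$ whose value is $\mathit{true}$ before time $k$ and $a$ from time $k$ on. It belongs to $[\![\mathsf{odd}]\!]$ for odd $k$, and to $[\![\mathsf{even}]\!]$ for even $k$.

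The trace $s_k$ is definable from $a$ and the order on positions. By Lemmas 4 and 12, the condition $s_k\in|\phi|$ is therefore a first-order property of $([k+1],<)$. It holds for all odd $k$, and hence for all large $k$. Similarly, $s_k\in|\psi|$ for all large $k$.

The parallel composition of $s_k$ with itself is $s_k$. So Lemma 2 gives $s_k\in|\chi|$ for large $k$, contradicting the validity of $\chi\to\bot$. ∎

## 9. Proofs of the theorems

**Theorems A and B.** For both logics, (b)⇒(c) is Lemma 3 and (c)⇒(a) is Proposition 13.

Assume (a). If $K$ is degenerate, Proposition 11 gives (b). Let $K$ be nondegenerate. For $L^d$, apply §6.1 and Proposition 7. This proves Theorem A.

For $L$, cases 1 and 2 follow from §§6.1–6.2 and Proposition 7. Case 4 follows from Proposition 11. In case 3, either the models have bounded finite size and case 4 applies, or §6.3 and Proposition 7 apply. This proves Theorem B. ∎

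**Theorem C.** Suppose $K$ has unbounded height. Given a Diophantine equation over the positive integers, rewrite it as a finite system of equations $i=1$, $i+j=k$ and $i\cdot j=k$. By Lemmas 4 and 5, we can compute a constant-free formula of $L$ saying that the system has no solution in $[n]$.

This formula is valid iff the equation is unsolvable. The unsolvable Diophantine equations are not recursively enumerable [13], so neither are the valid formulas.

Now suppose $K$ has bounded height. Validity of $\phi$ means that one $\mathsf M$-sentence holds for every $n$. Decompose this sentence by Lemma 12. If the theory of $(K,\le)$ is decidable, evaluate the sentences about $K$. What remains is a decidable question about finite linear orders.

Conversely, every first-order sentence about $(K,\le)$ is a constant-free formula of $L$. If the valid formulas are recursively enumerable, so is the complete theory of $(K,\le)$. That theory is then decidable. ∎
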